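\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\erem}{\hfill$\blacksquare$}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\hSA}{\widehat{\mathrm{SA}}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Lines}{\mathrm{Lines}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
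\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Str}{Str}

\begin{document}
\title{On coherent actions of singular Artin monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mazorchuk and Stroppel found a weak action of the singular braid monoid on
the derived category of the principal block $\cO_0$ for $\mathfrak{sl}_n$.
We lift it to a homotopy coherent action. This works for every semisimple Lie
algebra and, in terms of Soergel bimodules, for every Coxeter system of finite
rank. Singular points of higher multiplicity are allowed. The coherent
structures on the graded action are classified by the second cohomology of the
monoid, and exactly one of them is compatible with resolving double points.
We also show that the translation functor through a wall can be replaced,
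functorially, by any complex of Soergel bimodules of rank one.
\end{abstract}

\section*{Introduction}

A monoid can act on a derived category in three senses. For a \emph{weak}
action one asks that the functors $\Phi(x)\Phi(y)$ and $\Phi(xy)$ be isomorphic.
For a \emph{strong} action one chooses these isomorphisms associatively.
A \emph{coherent} action lives on the underlying $\infty$-category and includes
all higher associativity homotopies. It is the last notion that allows one to
form homotopy invariants and coinvariants of the category. For braid groups
much is known:
\begin{itemize}
\item Deligne \cite{De} gave a criterion for an action to be strong,
which was extended to all Artin monoids in \cite{GGM};
\item Rouquier \cite{Ro} constructed a strong action of every Artin group
by complexes of Soergel bimodules;
\item conjugation by relative half twists is homotopy coherently natural
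in Soergel bimodules (\cite{EH}, and \cite{SW} in type $A$);
\item in type $A$, Rouquier complexes give the braiding of a braided monoidal
$(\infty,2)$-category \cite{LMRSW}.
\end{itemize}

By \cite[Theorem~1]{MS}, derived shuffling functors and translation functors
through walls define a weak action of the singular braid monoid of Baez and
Birman \cite{Ba,Bi} on $D^b(\cO_0)$ for $\mathfrak{sl}_n$; see also
\cite[Theorem~5.1]{CM}. The weak action was extended to all Weyl groups in
\cite[Section~7]{JMPSSZ}. To our knowledge not even a strong version has appeared,
although in type $A$ it may be possible to extract one from \cite{LMRSW}.
Rouquier's argument does not apply. It uses that the complexes have only scalar
automorphisms, and this fails already for the square of a singular generator.

In this paper we
\begin{itemize}
\item make the action coherent, for all Coxeter systems and for singular
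points of any multiplicity (Theorem~\ref{t1});
\item classify all strong and all coherent structures (Theorem~\ref{t2});
\item extend the action to the category of resolutions of double points,
and show that this singles out one coherent structure (Theorem~\ref{t3});
\item let an arbitrary complex of rank one play the role of the singular
crossing (Theorem~\ref{t4}).
\end{itemize}

There are two ingredients. Call a singular braid \emph{level} if all its
singular points can be moved to the same height. We show that coherence has to be
checked only on level braids (Proposition~\ref{p:level}), and that the complexes of
level braids are rigid (Proposition~\ref{p:rigid}). The proofs need neither the
$K(\pi,1)$ property of Artin groups nor a description of their centralizers,
except for an explicit count in type $A$. All statements are collected in
Section~\ref{s1}, and the remaining sections contain the proofs.

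\section{The results}\label{s1}

\subsection{Notation and conventions}\label{s1.1}

Let $(W,S)$ be a Coxeter system with $S$ finite and Coxeter matrix $(m_{st})$.
Let $A$ be its Artin group, with generators $\sigma_s$, and write
$\bar\beta\in W$ for the image of $\beta\in A$. If $s\ne t$ and $m_{st}<\infty$,
the braid relation reads $\omega\sigma_s=\sigma_{s'}\omega$. Here
$\omega=\cdots\sigma_t\sigma_s\sigma_t$ has $m_{st}-1$ factors, and $s'=s$ for
even $m_{st}$, while $s'=t$ for odd $m_{st}$. We consider two monoids.
\begin{itemize}
\item The \emph{singular Artin monoid} $\SA$ (see \cite{Co,GP}) is generated by
$A$ and elements $\tau_s$, $s\in S$, subject to
\begin{equation}\label{e:SA}
\sigma_s\tau_s=\tau_s\sigma_s,\qquad \omega\tau_s=\tau_{s'}\omega,\qquad
\tau_s\tau_t=\tau_t\tau_s\ \text{ if }m_{st}=2,
\end{equation}
with $\omega$ and $s'$ as above. For $W=S_n$ it is the singular braid monoid
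$\mathrm{SB}_n$.
\item The monoid $\hSA$ is generated by $A$ and elements $\tau_I$, where
$I\subset S$ is non-empty and $W_I$ is finite and irreducible. The relations are
\begin{equation}\label{e:hSA}
\begin{aligned}
\sigma_s\tau_I&=\tau_I\sigma_s&&\text{if }s\in I,\\
\omega\tau_I&=\tau_J\omega&&\text{if $\omega\in A$ and }
\omega\{\sigma_s:s\in I\}\omega^{-1}=\{\sigma_t:t\in J\},\\
\tau_I\tau_J&=\tau_J\tau_I&&\text{if }I\perp J,
\end{aligned}
\end{equation}
where $I\perp J$ means that $m_{st}=2$ for all $s\in I$ and $t\in J$.
In type $A$ one may think of $\tau_I$ as a point where $|I|+1$ strands meet.
\end{itemize}
There is a homomorphism $\SA\to\hSA$ with $\tau_s\mapsto\tau_{\{s\}}$.
The letter $G$ stands for either monoid. For $G=\SA$, the sets $I$ indexing
generators are understood to be singletons.

Fix a finite-dimensional complex representation $V$ of $W$ whose restriction to
each finite $W_I$ has the form $V^I\oplus V_I$, with $V^I$ trivial and $V_I$ the
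geometric representation. Examples are the geometric representation of $W$ and,
for a Weyl group, the Cartan subalgebra. Let $\alpha_s$ span $V_s$.
Put $R=\Sym(V)$, with $V$ in degree one, and set $M\langle d\rangle_i=M_{i+d}$.
For finite $W_I$ let $R^I$ be the ring of invariants and
$B_I=R\otimes_{R^I}R$. We write $XY$ for $X\otimes_RY$.

The category $\cS$ of Soergel bimodules is generated by the $B_s$ under products,
finite sums, summands and grading shifts; its morphisms have degree zero.
Let $\cK$ be the stable monoidal $\infty$-category of bounded complexes over
$\cS$. Its homotopy category is $K^b(\cS)$, and
$\pi_i\Map(X,Y)=\Hom(X,Y[-i])$, with $\Hom$ taken in $K^b(\cS)$.
We follow \cite{Lu1,Lu2} for $\infty$-categories. Monoidal functors are strong
unless called lax, and a monoid is regarded as a discrete monoidal category.

Let $\mu:B_s\to R$ be the multiplication and put
$\eta(1)=\alpha_s\otimes1+1\otimes\alpha_s$. Consider the complexes
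\[
C_s=\big[R\langle-1\rangle\xrightarrow{\ \eta\ }B_s\big],\qquad
K_s=\big[B_s\xrightarrow{\ \mu\ }R\big]\langle1\rangle,
\]
with $B_s$ in cohomological degree zero. The assignment
\[
\sigma_s\mapsto C_s,\qquad\sigma_s^{-1}\mapsto K_s,\qquad\tau_I\mapsto B_I
\]
extends to a homomorphism $x\mapsto\Theta(x)$ from $G$ to the monoid of
isomorphism classes in $\cK$ (Lemma~\ref{l:weak}). This is the weak action of
\cite{MS}, written in terms of bimodules.

\subsection{The coherent action}

A \emph{coherent structure} is a monoidal functor $\Phi:G\to\cK$ such that
$\Phi(x)\cong\Theta(x)$ for all $x$. A \emph{strong structure} is defined in the
same way, with $K^b(\cS)$ in place of $\cK$. They form a space $\Coh(G)$ and a
groupoid $\Str(G)$, respectively.

Write $HX=H^0(X)$, and let $\ell(X)$ be the degree zero part of this bimodule.
We will see that $\ell$ is monoidal on the complexes $\Theta(x)$ and takes them to
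one-dimensional vector spaces. A \emph{normalization} of $\Phi$ is a monoidal
isomorphism from the constant functor $\mC$ to $\ell\circ\Phi$.

\begin{theorem}\label{t1}
Let $G$ be $\SA$ or $\hSA$.
\begin{enumerate}[(1)]
\item For every $(W,S)$ the space of normalized coherent structures is
contractible. In particular, there is a canonical coherent structure
$\Phi:G\to\cK$.
\item Let $W$ be the Weyl group of a complex semisimple Lie algebra.
Then $G$ acts coherently on the bounded derived $\infty$-category of $\cO_0$,
and hence strongly on $D^b(\cO_0)$. The element $\sigma_s$ acts by the derived
shuffling functor, $\sigma_s^{-1}$ by the derived coshuffling functor, and
$\tau_I$ by the translation $\theta_I$ onto and out of the intersection of the
walls indexed by $I$.
\end{enumerate}
\end{theorem}

\subsection{All coherent structures}

Let $\Lines$ be the monoidal groupoid of one-dimensional complex vector spaces.

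\begin{theorem}\label{t2}
\begin{enumerate}[(1)]
\item The maps
$\Coh(G)\to\Str(G)\xrightarrow{\ \ell\ }\Fun^{\otimes}(G,\Lines)$
are equivalences. Thus every strong structure lifts uniquely to a coherent one,
and
\[
\pi_0\Coh(G)=H^2(G,\mC^\times),\qquad
\pi_1\Coh(G)=\Hom(G,\mC^\times),\qquad
\pi_i\Coh(G)=0\quad(i\ge2).
\]
\item For the singular braid monoid we have
\[
H^2(\mathrm{SB}_n,\mC^\times)\cong
\begin{cases}
(\mC^\times)^{n-1}&\text{if }n=2,3,\\
(\mC^\times)^3\times\{\pm1\}^2&\text{if }n\ge4.
\end{cases}
\]
\end{enumerate}
\end{theorem}

A formula for $H^2(G,\mC^\times)$ in arbitrary type is given in \eqref{e:H2}.

\subsection{Resolution of double points}

Vassiliev's theory compares a singular braid with its resolutions. These form a
strict monoidal category $\Res$ whose objects are the elements of $\SA$.
A morphism out of $x$ is a set of double points of $x$, each labelled by an
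integer $j$. Its target is obtained by replacing every labelled letter $\tau_s$
by $\sigma_s^j$. The labels $\pm1$ give the two crossings, and $0$ gives the
oriented smoothing. Composition is union of labellings. We check in
Section~\ref{s5} that this is well defined.

\begin{theorem}\label{t3}
\begin{enumerate}[(1)]
\item The space of normalized monoidal functors $\Res\to\cK$ which send each $x$
to a complex isomorphic to $\Theta(x)$ is contractible.
\item A coherent structure $\SA\to\cK$ extends to a monoidal functor on $\Res$
which is non-zero on all the morphisms $\tau_s\to1$ and $\tau_s\to\sigma_s$
if and only if it is equivalent to the canonical one.
\end{enumerate}
\end{theorem}

In particular, the cubes of resolutions of a singular braid commute coherently
and do not depend on the choice of a word for the braid.

\subsection{Other functors associated to a simple root}

Let $\cS_1$ and $\cK_1$ be the categories $\cS$ and $\cK$ for the group of order
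two acting on a line $\mC a$, and let $B\in\cS_1$ be the generating bimodule.
For $T\in\cK_1$ put $T_s=\Sym(V^s)\otimes_{\mC}T\in\cK$, where $\alpha_s$ acts
as $a$. We give $\Fun(\cK_1,\cK)$ the pointwise product.

\begin{theorem}\label{t4}
There is a monoidal functor $\SA\to\Fun(\cK_1,\cK)$ which sends $\sigma_s$ to the
constant functor $C_s$ and $\tau_s$ to the functor $T\mapsto T_s$, and whose
evaluation at $B$ is the canonical structure $\Phi$.

Hence every $T\in\cK_1$ gives a coherent action with $\sigma_s\mapsto C_s$ and
$\tau_s\mapsto T_s$, and every morphism in $\cK_1$ gives a monoidal
transformation between the corresponding actions.
\end{theorem}

\begin{remark}
The weak relations behind Theorem~\ref{t4} are essentially the dihedral case of
the results of \cite{EH} on relative half twists. In \cite[Section~8]{JMPSSZ} a weak
action on $D^b(\cO_0)$ is constructed in which $\tau_s$ acts by the cone of a map
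between derived shuffling and coshuffling, and a second cone is reported not to
give an action. Theorem~\ref{t4} covers the cones of homogeneous maps of complexes
of bimodules induced from rank one. We have not matched these with the two
cones considered there.\erem
\end{remark}

\begin{remark}
The uniqueness statements above concern the graded category $\cK$. We do not
classify coherent structures among ungraded endofunctors of $D^b(\cO_0)$.
Note also that $\Theta$ is not injective, since $C_sB_s\cong B_s$; we do not
describe its kernel.\erem
\end{remark}

\section{Preliminary properties of the complexes}\label{s2}

\subsection{Standard facts}

We use the following; see \cite{So2,EMTW} for (a)--(c) and
\cite[Section~3]{Ro} for (d). Let $W_I$ be finite, let $n_I$ be its number of
reflections, and let $\pi_I\in\Sym(V_I)$ be the product of its positive roots.
\begin{enumerate}[(a)]
\item $R$ is a free $R^I$-module with a homogeneous basis containing $\pi_I$.
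In particular, $B_IB_I$ is a sum of shifts of $B_I$.
\item $B_I$ is a summand of a shifted product of the $B_s$, $s\in I$.
Its left and right duals are shifts of $B_I$.
\item The $R$-module $\{b\in B_I:fb=bf\text{ for all }f\in R\}$ is free on an
element $c_I=\sum a_i\otimes b_i$ of degree $n_I$, where
$a_i,b_i\in\Sym(V_I)$ and $\sum a_ib_i$ is a non-zero multiple of $\pi_I$.
\item In $K^b(\cS)$ the complexes $C_s$ and $K_s$ are mutually inverse, and the
$C_s$ satisfy the braid relations. We write $C_\beta$ for the resulting complex
of $\beta\in A$.
\end{enumerate}
Each statement involves one finite $W_I$ at a time, and follows from the case of its
geometric representation by tensoring with $\Sym(V^I)$.

Soergel bimodules are free as left and as right modules. Consider the complexes
whose cohomology is concentrated in degree zero and is free on both sides.
By the K\"unneth formula they are closed under products, and $H$ is monoidal on
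them. Let $\cK^+$ be the full subcategory of those for which, in addition, $HX$ is
non-negatively graded and $\dim\ell(X)=1$. Then $\cK^+$ is closed under products
and $\ell$ is monoidal on it. It contains $B_I$, $C_s$ and $K_s$, because
$HC_s\cong HK_s\cong R_s$. Here $R_w$ is $R$ with the right action
$m\cdot f=w(f)m$. It follows that $HC_\beta\cong R_{\bar\beta}$.

For $f\in R$ let $l(f)$ and $r(f)$ be left and right multiplication. On the terms
of $C_s$ and $K_s$ the map $l(\alpha_s)+r(\alpha_s)$ equals $\eta\mu$ or
$\mu\eta$, so it is null-homotopic. Also $l(f)=r(f)$ on these complexes for
$f\in V^s$. Hence
\begin{equation}\label{e:slide}
l(\bar\beta f)\text{ is homotopic to }r(f)\text{ on }C_\beta,
\qquad f\in V,\ \beta\in A.
\end{equation}
We put $\HOM(X,Y)=\bigoplus_{i,d}\Hom(X,Y\langle d\rangle[i])$.
This is an $R$-bimodule.

\subsection{The weak action}

For $\SA$ the next lemma is essentially known \cite{MS,JMPSSZ,EH}.

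\begin{lemma}\label{l:weak}
The complexes $C_\beta$ and $B_I$ satisfy the relations \eqref{e:hSA}, and hence
\eqref{e:SA}, up to isomorphism. Moreover, $C_sB_I\cong B_I\cong B_IC_s$ for
$s\in I$.
\end{lemma}

\begin{proof}
As an $(R,R^s)$-bimodule, $B_s=(R\otimes1)\oplus(R\otimes\alpha_s)$, and the
second component of $\eta$ is an isomorphism. So $C_s$ is homotopy equivalent to $R$
as a complex of such bimodules. For $s\in I$ this gives
$C_sB_I=C_s\otimes_{R^I}R\cong B_I$. The other side is symmetric.
If $I\perp J$, then both $B_IB_J$ and $B_JB_I$ are isomorphic to $B_{I\cup J}$.

The space $\Hom(C_s,R\langle-1\rangle[1])$ is one-dimensional, and the fibre of
any of its non-zero elements is $B_s$. Conjugation by $C_\omega$ is an exact
autoequivalence which fixes the shifts of $R$. Therefore
$\omega\sigma_s\omega^{-1}=\sigma_t$ implies
$C_\omega B_sC_\omega^{-1}\cong B_t$.

Now let $\omega,I,J$ be as in \eqref{e:hSA}. By (b) and the previous paragraph,
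$C_\omega B_IC_\omega^{-1}$ is a summand of an object of $\cS$. So it is
isomorphic to its cohomology $R_{\bar\omega}B_IR_{\bar\omega^{-1}}\cong B_J$.
\end{proof}

\subsection{The graph of singular points}\label{s2.3}

Let $\Omega$ be the graph whose vertices are the elements
$\beta\tau_I\beta^{-1}$ of $G$, with $\beta\in A$, and whose edges are the pairs
$\{\beta\tau_I\beta^{-1},\beta\tau_J\beta^{-1}\}$ with $I\perp J$.
The group $A$ acts on $\Omega$ by conjugation.

There is a homomorphism from $G$ to the monoid of subsets of $W$ with
$\sigma_s\mapsto\{s\}$ and $\tau_I\mapsto W_I$. It sends a vertex
$\gamma=\beta\tau_I\beta^{-1}$ to the subgroup
$W_\gamma=\bar\beta W_I\bar\beta^{-1}$. Hence the decomposition
$V=V^\gamma\oplus V_\gamma$ into $\bar\beta V^I$ and $\bar\beta V_I$ depends only
on $\gamma$. If $\gamma$ and $\delta$ are adjacent, then
$V_\delta\subset V^\gamma$; in particular, $\Omega$ has no loops.

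Let $M(\Omega)$ be the monoid generated by the vertices, subject to the relations
that adjacent vertices commute. As in \cite[Proposition~2.1]{GP}, we have
\begin{equation}\label{e:semi}
G\cong M(\Omega)\rtimes A.
\end{equation}
Indeed, there is an evident map from right to left. Its inverse is well defined,
since each relation in \eqref{e:SA} and \eqref{e:hSA} says either that two vertices
are equal or that two adjacent vertices commute.

A \emph{clique} is a finite, possibly empty, set $D$ of pairwise adjacent
vertices. We write $\Theta_\gamma=\Theta(\gamma)$ and
$\Theta_D=\Theta(\prod_{\gamma\in D}\gamma)$. For $\gamma\in D$, the projections
onto $V_\gamma$ along $V^\gamma$ are pairwise orthogonal idempotents. Thus
$V=V^D\oplus\bigoplus_{\gamma\in D}V_\gamma$, where
$V^D=\bigcap_{\gamma\in D}V^\gamma$, and
\begin{equation}\label{e:HD}
H\Theta_D\cong\Sym(V^D)\otimes_{\mC}\bigotimes_{\gamma\in D}b_\gamma,\qquad
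b_\gamma=\Sym(V_\gamma)\otimes_{\Sym(V_\gamma)^{W_\gamma}}\Sym(V_\gamma).
\end{equation}
This bimodule is generated by its one-dimensional degree zero part.

\subsection{Rigidity}

By definition, any two vertices of a clique can be conjugated simultaneously to
generators. The next lemma lets us avoid asking whether this is true of the
whole clique.

\begin{lemma}\label{l:van}
Let $W_I$ be finite. Assume that $X\in\cK$ satisfies the following:
\begin{enumerate}[(i)]
\item $\HOM(R,X)=0$;
\item $B_IX\cong XB_I$;
\item $l(f)$ and $r(f)$ are homotopic on $X$ for all $f\in V_I$.
\end{enumerate}
Then $\HOM(R,XB_I)=0$.
\end{lemma}

\begin{proof}
By (b) it is enough to show that $U=\HOM(B_I,X)$ vanishes. For a bimodule $N$,
the space of all bimodule maps $B_I\to N$ is
\[
Z(N)=\{n\in N:fn=nf\text{ for all }f\in R^I\}.
\]
Thus $U$ is the cohomology of $Z(X)$.

The endomorphism $1\otimes1\mapsto c_I$ of $B_I$ factors through $R$. By (i) it
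acts on $U$ by zero. On the other hand it acts as $\sum l(a_i)r(b_i)$, which by
(iii) equals $l(\sum a_ib_i)$. By (c) we obtain $l(\pi_I)U=0$.

Since $R$ is free over $R^I$, we have $Z(NB_I)=Z(N)\otimes_{R^I}R$ and
$Z(B_IN)=R\otimes_{R^I}Z(N)$. Hence (ii) gives an isomorphism of left $R$-modules
\[
U\otimes_{R^I}R\cong\HOM(B_I,XB_I)\cong\HOM(B_I,B_IX)\cong R\otimes_{R^I}U.
\]
The element $\pi_I$ annihilates the left hand side. So $\pi_I\otimes u=0$ on the
right hand side for all $u\in U$. As $\pi_I$ belongs to a basis of $R$ over
$R^I$, this forces $U=0$.
\end{proof}

For a clique $D$, let $\cS_D\subset\cK$ be the full subcategory of objects
isomorphic to finite sums of grading shifts of the $\Theta_{D'}$ with
$D'\subset D$.

\begin{proposition}\label{p:rigid}
For $X,Y\in\cS_D$ we have $\Hom(X,Y[i])=0$ for $i\neq0$, and the map
$\Hom(X,Y)\to\Hom(HX,HY)$ is bijective. So $H$ identifies $\cS_D$ with a full
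subcategory of the ordinary category of graded bimodules.
\end{proposition}

\begin{proof}
By (a) and (b), $\cS_D$ is closed under products and duals, and $H$ is monoidal
on it. We may therefore assume that $X=R$ and that $Y$ is a grading shift of
$\Theta_{\gamma_1}\cdots\Theta_{\gamma_k}$ with distinct $\gamma_i\in D$.

Let $\gamma=\beta\tau_I\beta^{-1}$ be a vertex. By (c) there is a non-zero map
$\eta_\gamma:R\langle-n_I\rangle\to\Theta_\gamma$, unique up to a scalar.
Its cone is $Q_\gamma\cong C_\beta Q_IC_\beta^{-1}$, where
$Q_I=[R\langle-n_I\rangle\to B_I]$ has differential $1\mapsto c_I$.
We note three properties.
\begin{itemize}
\item $\HOM(R,Q_\gamma)=0$. For $Q_I$ this is (c), and the vanishing is preserved
by conjugation.
\item For $f\in V^\gamma$ the maps $l(f)$ and $r(f)$ are homotopic on
$\Theta_\gamma$ and on $Q_\gamma$. This follows from \eqref{e:slide}, because $l$ and
$r$ agree on $V^I$ for $B_I$ and $Q_I$.
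\item If $\delta$ is adjacent to $\gamma$, then $\Theta_\delta$ commutes with
$\Theta_\gamma$ and $Q_\gamma$ up to isomorphism. After conjugation we have
$\gamma=\tau_I$ and $\delta=\tau_J$ with $I\perp J$. Then $Q_I$ and $B_J$ are
induced from different summands of $V=V^{I\cup J}\oplus V_I\oplus V_J$.
\end{itemize}

We claim that $X_j=Q_{\gamma_1}\Theta_{\gamma_2}\cdots\Theta_{\gamma_j}$
satisfies $\HOM(R,X_j)=0$ for $1\le j\le k$. The case $j=1$ is the first
property. To pass from $j$ to $j+1$, conjugate the clique so that
$\gamma_{j+1}=\tau_I$. Then $V_I\subset V^{\gamma_i}$ for $i\le j$, so the other
two properties give conditions (ii) and (iii) of Lemma~\ref{l:van} for $X_j$.
That lemma proves the claim.

The complex $X_k$ is the cone of $\eta_{\gamma_1}\otimes\mathrm{id}$.
By induction on $k$, it follows that
$\HOM(R,\Theta_{\gamma_1}\cdots\Theta_{\gamma_k})$ is the free left $R$-module on
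$\eta_{\gamma_1}\otimes\cdots\otimes\eta_{\gamma_k}$. In particular, it is
concentrated in cohomological degree zero. In the notation of \eqref{e:HD}, the
functor $H$ sends this generator to a non-zero multiple of the tensor product of
the elements of the $b_{\gamma_i}$ given by (c). Taking central elements of
bimodules commutes with tensor products over $\mC$. So this product freely
generates the module of maps from $R$ to
$H(\Theta_{\gamma_1}\cdots\Theta_{\gamma_k})$, as required.
\end{proof}

\section{Preliminary properties of the monoids}\label{s3}

In this section $\Omega$ is any graph without loops, $A$ is any group acting on
it, $M=M(\Omega)$ and $G=M\rtimes A$. An element of $G$ is called \emph{level} if it
has the form $(\prod_{\gamma\in D}\gamma)\beta$ for a clique $D$ and some
$\beta\in A$. Every factor of a level element is level.

Let $\rN G$ be the nerve of $G$, with $(\rN G)_p=G^p$. The simplices
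$(x_1,\dots,x_p)$ whose product is level form a simplicial subset $\rP G$.
We define $\rP M\subset\rN M$ in the same way. The proof of the next lemma uses a
collapsing scheme in the spirit of Brown \cite{Br}.

\begin{lemma}\label{l:anod}
The inclusion $\rP M\subset\rN M$ is inner anodyne.
\end{lemma}

\begin{proof}
We recall some facts from \cite{Vi}. The monoid $M$ is cancellative. The
\emph{heap} of $m=\gamma_1\cdots\gamma_k$ is the set $\{1,\dots,k\}$ with the
partial order generated by the relations $i\prec j$ for those $i<j$ for which
$\gamma_i$ and $\gamma_j$ are not adjacent. The poset of left divisors of $m$ is
the poset of order ideals of the heap. The element $m$ is level if and only if its
heap is an antichain.

Well-order the non-level elements compatibly with their length. We adjoin to
$\rP M$, one element $m$ at a time, all simplices with product $m$. Let $Q$ be the
poset of non-empty proper ideals of the heap of $m$. Taking partial products
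identifies the non-degenerate simplices with product $m$ with the chains in $Q$,
including the empty chain. The two outer faces of such a simplex have a shorter
product, so they are already present. The inner faces are obtained by omitting an
element of the chain.

It is therefore enough to show that all chains can be deleted in pairs
$c\subset c\sqcup\{q\}$, in such a way that the remaining set of chains is always
closed under taking subsets. Indeed, read backwards, each deletion is a pushout
along an inner horn inclusion.

Let $a$ be the set of minimal elements of the heap. Since $m$ is not level,
$a\in Q$. Moreover, $q\cap a\in Q$ for all $q\in Q$. We remove the elements
$q\not\subset a$ from $Q$ in order of increasing size. When we reach $q$, every
remaining element strictly below $q$ is contained in $q\cap a$, and every element
above $q$ contains $q\cap a$. So the remaining chains through $q$ fall into pairs
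which differ by $q\cap a$. We delete these pairs, longest first. In the end only
elements contained in $a$ remain. Their chains fall into pairs which differ by
$a$, and we again delete the longest first.
\end{proof}

We regard simplicial sets as discrete simplicial spaces. Two standard facts will
be used. First, the bar construction identifies $E_1$-monoids in spaces with
Segal spaces $Z$ such that $Z_0$ is contractible \cite[Section~4.1.2]{Lu2}.
Second, for a Segal space $Z$ the functor $\Map(-,Z)$ sends inner anodyne maps to
equivalences \cite[Section~3]{JT}.

\begin{proposition}\label{p:level}
For every Segal space $Z$, the restriction map
$\Map(\rN G,Z)\to\Map(\rP G,Z)$ is an equivalence.
\end{proposition}

\begin{proof}
Let $\rE A$ be the simplicial set with $(\rE A)_p=A^{p+1}$. The group $A$ acts
freely on $\rN M\times\rE A$, by conjugation on the first factor and left
multiplication on the second. The map
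\[
(m_1,\dots,m_p;\,a_0,\dots,a_p)\longmapsto
(a_0^{-1}m_1a_1,\dots,a_{p-1}^{-1}m_pa_p)
\]
identifies the quotient with $\rN G$, and the quotient of $\rP M\times\rE A$ with
$\rP G$. As the actions are free, these are also homotopy quotients in each
degree. So the map in question is obtained by taking homotopy $A$-fixed points of
\[
\Map(\rN M\times\rE A,Z)\longrightarrow\Map(\rP M\times\rE A,Z).
\]
The latter is an equivalence by Lemma~\ref{l:anod}, since the product of an inner
anodyne map with a simplicial set is inner anodyne
\cite[Corollary~2.3.2.4]{Lu1}.
\end{proof}

\begin{corollary}\label{c:sect}
Let $E\to E'$ be a map of $E_1$-monoids over $G$ which is an equivalence on the
fibres over all level elements. Then it induces an equivalence between the spaces
of monoidal sections of $E\to G$ and of $E'\to G$.
\end{corollary}

\begin{proof}
Let $\rN E$ be the bar construction. Apply Proposition~\ref{p:level} to
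$Z=\rN E$ and to $Z=\rN G$. It identifies the space of monoidal sections with the
space of sections of $\rN E\times_{\rN G}\rP G\to\rP G$. The fibre of this map over
$(x_1,\dots,x_p)$ is $\prod_iE_{x_i}$, and all $x_i$ are level. So replacing $E$ by
$E'$ changes this simplicial space by an equivalence.
\end{proof}

\section{Proof of Theorems~\ref{t1} and~\ref{t2}}\label{s4}

\begin{proof}[Proof of Theorem~\ref{t2}(1)]
Let $E\subset G\times\cK^{\simeq}$ be the union of the components of pairs $(x,X)$
with $X\cong\Theta(x)$. By Lemma~\ref{l:weak} it is an $E_1$-monoid over $G$, and
its space of monoidal sections is $\Coh(G)$. Define $E'$ in the same way using
$K^b(\cS)$, and put $E''=G\times\Lines$. We have maps $E\to E'\to E''$ over $G$,
the second one given by $\ell$.

Let $x$ be level, so that $\Theta(x)\cong\Theta_DC_\beta$ with $C_\beta$
invertible. By Proposition~\ref{p:rigid} and \eqref{e:HD}, the complex $\Theta(x)$
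has no negative self-extensions and only scalar endomorphisms. Hence the fibres
$E_x$, $E'_x$ and $E''_x$ are all classifying spaces of the discrete group
$\mC^\times$, and the maps between them are equivalences. By \eqref{e:semi} we may
apply Corollary~\ref{c:sect}, which gives the first assertion.

After a choice of basis vectors, a monoidal functor $G\to\Lines$ is a
$2$-cocycle with values in $\mC^\times$. An isomorphism between two such functors is
a $1$-cochain whose coboundary is their ratio. This gives the homotopy groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The space in (1) is the fibre of the equivalence
$\Coh(G)\to\Fun^\otimes(G,\Lines)$ over the constant functor. So it is
contractible.

For (2) let $V$ be the Cartan subalgebra. By \cite{So1}, Soergel's functor
$\mathbb V$ from $\cO_0$ to $R$-modules is fully faithful on the category
$\mathcal P$ of projective objects, and
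$\mathbb V\theta_I\cong B_I\otimes_R\mathbb V$. Thus $\cS$ acts on
$\mathcal P\simeq\mathbb V\mathcal P$ by tensor product, forgetting the grading.
Passing to complexes and inverting homotopy equivalences, we obtain an action of
the monoidal $\infty$-category $\cK$ on the $\infty$-category of bounded complexes
over $\mathcal P$. The latter is the bounded derived $\infty$-category of $\cO_0$,
because $\cO_0$ has finite global dimension. We restrict this action along $\Phi$.

The bimodule $B_I$ acts as $\theta_I$. The map $\eta$ induces the adjunction
morphism $\mathrm{ID}\to\theta_s$, as in the proof of \cite[Theorem~1]{MS}.
This morphism is injective on projectives, and its cokernel is the shuffling
functor. So $C_s$ acts as the derived shuffling functor, and $K_s$ acts as its
inverse, the derived coshuffling functor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}(2)]
We begin in arbitrary type. The simplicial set $\rP M$ is the union, over all
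cliques $D$, of the tori $(\Delta^1/\partial\Delta^1)^D$. Its realization has one
cubical cell of dimension $|D|$ for each clique $D$. The group $A$ permutes these
cells, and the cellular differential is zero. By Section~\ref{s3}, the classifying
space of $G$ is homotopy equivalent to $|\rP M\times\rE A|/A$. The cellular cochain
complex of this space is the direct sum of its parts with fixed $|D|$. Shapiro's
lemma now gives
\begin{equation}\label{e:H2}
H^2(G,\mC^\times)\cong H^2(A,\mC^\times)\times
\prod_{\gamma}\Hom(A_\gamma,\mC^\times)\times\prod_eU_e.
\end{equation}
Here $\gamma$ and $e$ run through representatives of the $A$-orbits of vertices
and edges of $\Omega$, and $A_\gamma$ is the stabilizer of $\gamma$. The group
$U_e$ is $\{\pm1\}$ if some element of $A$ swaps the ends of $e$, and is
$\mC^\times$ otherwise.

Now let $G=\mathrm{SB}_n$. The first factor is $\{\pm1\}$ for $n\ge4$ and is
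trivial for $n\le3$, by \cite{Ar}. There is one orbit of vertices. By \cite{FRZ},
the stabilizer of $\tau_1$ is the centralizer of $\sigma_1$, and this is the
product of $\mZ$ with the group of braids on $n-1$ strands which fix the first
endpoint. The latter is the Artin group of type $B_{n-2}$, whose abelianization is
$\mZ^{\min(n-2,2)}$. Finally, there are no edges for $n\le3$. For $n\ge4$ all edges
are conjugate to $\{\tau_1,\tau_3\}$, whose ends are swapped by
$\sigma_2\sigma_1\sigma_3\sigma_2$.
\end{proof}

\section{Proof of Theorem~\ref{t3}}\label{s5}

From now on $G=\SA$. We first make the definition of $\Res$ precise.
Write $x=m\beta$ as in \eqref{e:semi}. The set $\rd(x)$ of \emph{double points}
of $x$ consists of the pairs $(\gamma,i)$ such that $i\ge1$ and the vertex $\gamma$
occurs at least $i$ times in $m$.

Given a word for $x$, move all letters $\sigma_s^{\pm1}$ to the right. This turns
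the singular letters into a sequence of vertices $\gamma_1,\dots,\gamma_k$.
Numbering the occurrences of each vertex from left to right identifies the
singular letters with $\rd(x)$. A relation $\tau_s\tau_t=\tau_t\tau_s$ swaps two
distinct neighbouring terms of the sequence, and the other defining relations do
not change it. So the identification is compatible with the evident matching of
singular letters in each relation. Concatenation of words gives associative
bijections $\rd(x)\sqcup\rd(y)\cong\rd(xy)$.

If some matched letters $\tau$ in a defining relation are replaced by equal
powers of the corresponding $\sigma$, we get a valid relation. The remaining
singular letters are again matched in the evident way. Hence a labelling of
$J\subset\rd(x)$ by integers has a well-defined target $y$, and there is a canonical
bijection $\rd(y)\cong\rd(x)\setminus J$. This defines composition and product in
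$\Res$.

\begin{lemma}\label{l:res}
Let $x\to y$ be a morphism in $\Res$ with $x$ level. Then $y$ is level, and $\ell$
induces an equivalence from $\Map(\Theta(x),\Theta(y))$ to the discrete set
$\Hom_{\mC}(\ell\Theta(x),\ell\Theta(y))$.
\end{lemma}

\begin{proof}
Write $x=\gamma_1\cdots\gamma_k\beta$, where $D=\{\gamma_1,\dots,\gamma_k\}$ is a
clique and $D'=\{\gamma_1,\dots,\gamma_h\}$ is the set of unlabelled vertices.
For $\gamma=b\tau_sb^{-1}$ put $\sigma_\gamma=b\sigma_sb^{-1}$. Then
\[
y=\gamma_1\cdots\gamma_h\beta',\qquad
\beta'=\sigma_{\gamma_{h+1}}^{j_{h+1}}\cdots\sigma_{\gamma_k}^{j_k}\beta,
\]
so $y$ is level. By Lemma~\ref{l:weak} we have
$\Theta_DC_{\sigma_\gamma}\cong\Theta_D$ for all $\gamma\in D$. Hence
$\Theta(x)\cong\Theta_DC_{\beta'}$, while $\Theta(y)\cong\Theta_{D'}C_{\beta'}$.

By Proposition~\ref{p:rigid}, the mapping space is the discrete set
$\Hom(H\Theta_D,H\Theta_{D'})$. By \eqref{e:HD}, the bimodule $H\Theta_D$ is
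generated in degree zero, and it surjects onto $H\Theta_{D'}$ by the multiplication
maps $b_\gamma\to\Sym(V_\gamma)$. The first fact shows that $\ell$ is injective on
this set, and the second shows that it is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(1)]
Let $\cE$ be the monoidal $\infty$-category of triples $(x,X,v)$ with $x\in\Res$,
$X\cong\Theta(x)$ and $0\ne v\in\ell(X)$. Its mapping spaces are those components
of the mapping spaces of $\Res\times\cK^+$ which preserve the chosen vectors.
We have to show that the space of monoidal sections of $\cE\to\Res$ is
contractible.

Monoidal $\infty$-categories embed fully faithfully into bisimplicial spaces by
$\mathcal X_{p,q}=\Map(\Delta^q,\mathcal X)^p$; see \cite{JT} and
\cite[Section~4.1.2]{Lu2}. For fixed $q$ this is the bar construction of the
$E_1$-monoid $\Map(\Delta^q,\mathcal X)$.

All isomorphisms in $\Res$ are identities, so $G_q=\Map(\Delta^q,\Res)$ is the
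discrete monoid of chains $x_0\to\dots\to x_q$. Such a chain amounts to $x_0$
together with a colouring of $\rd(x_0)$ by the set
\[
\Lambda_q=\{*\}\sqcup(\{1,\dots,q\}\times\mZ).
\]
The colour says whether, when and how the double point is resolved. Let $\Omega_q$
be the graph with vertices $(\gamma,\lambda)$, $\lambda\in\Lambda_q$, in which two
vertices are adjacent if their first coordinates are. Every swap of commuting
letters lifts to coloured words and preserves the colouring of $\rd(x_0)$.
Hence $G_q\cong M(\Omega_q)\rtimes A$, and a chain is level in $G_q$ exactly when
$x_0$ is level. By Lemma~\ref{l:res}, all $x_i$ are then level. So the simplicial
sets $\rP G_q$ form a bisimplicial subset $\rP$ of $\Res_{\bullet,\bullet}$.

A space of maps $Y\to Z$ of bisimplicial spaces is a limit of the spaces
$\Map(Y_{\bullet,q},Z_{\bullet,q'})$. Applying Proposition~\ref{p:level} to each
$G_q$, we see that restriction from $\Res_{\bullet,\bullet}$ to $\rP$ does not change
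the space of maps to any $\mathcal X_{\bullet,\bullet}$. Our space of sections is
therefore the space of sections of
\[
\cE_{\bullet,\bullet}\times_{\Res_{\bullet,\bullet}}\rP\longrightarrow\rP.
\]
By Lemma~\ref{l:res}, for any morphism $x\to y$ with $x$ level, the space of
morphisms $(x,X,v)\to(y,Y,w)$ above it is contractible. For identity morphisms this
shows that the space of objects above a level element is contractible. Hence the
space of lifts of any chain of level elements is contractible. The displayed map is
thus an equivalence in each bidegree, and its space of sections is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(2)]
The functor from (1) is non-zero on all morphisms, and it restricts to a normalized
coherent structure. By Theorem~\ref{t1}(1), this is the canonical one.

Conversely, let $\Psi:\Res\to\cK$ be an extension as in the statement, and put
$L=\ell\circ\Psi$. By Lemma~\ref{l:res}, $L$ sends $\tau_s\to1$ and
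$\tau_s\to\sigma_s$ to isomorphisms. Let $u_s\in L(\tau_s)$ be the preimage of
$1\in L(1)=\mC$, and let $v_s\in L(\sigma_s)$ be the image of $u_s$. We check that
$u_s$ and $v_s$ satisfy the defining relations of $\SA$ in the monoid
$\coprod_x(L(x)\setminus\{0\})$. The $v_s$ are invertible in this monoid.

Suppose that $\omega\tau_s=\tau_{s'}\omega$ with $\omega\in A$, and let
$w\in L(\omega)$. This singular braid has one double point. Its smoothing induces
an isomorphism of lines which sends both $wu_s$ and $u_{s'}w$ to $w$. Hence
$wu_s=u_{s'}w$. Applying the resolution with label $1$ gives $wv_s=v_{s'}w$. Taking
for $w$ the appropriate products of the $v_t$, we obtain the braid relations and
the first two relations in \eqref{e:SA}. If $m_{st}=2$, smoothing both double points
of $\tau_s\tau_t$ induces an isomorphism which sends both $u_su_t$ and $u_tu_s$ to
$1$. This gives the last relation.

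We have obtained a multiplicative choice of basis vectors in the lines $L(x)$.
This is a normalization of $\Psi|_{\SA}$, so Theorem~\ref{t1}(1) applies.
\end{proof}

\section{Proof of Theorem~\ref{t4}}\label{s6}

We allow a different complex at each double point, and restrict to the diagonal at
the end. For an $\infty$-category $\cA$ put
\[
F(\cA)=\coprod_{x\in\SA}\Map(\cA^{\rd(x)},\cK).
\]
The functor $x\mapsto\rd(x)$ is monoidal for disjoint union, and the functor
$J\mapsto\Map(\cA^J,\cK)$ on finite sets is lax monoidal for the external tensor
product. Hence $F(\cA)$ is an $E_1$-monoid over $\SA$, contravariantly in $\cA$.
The maps $\rd(x)\to\{*\}$ give a map of $E_1$-monoids
\begin{equation}\label{e:diag}
F(\cA)\longrightarrow\Map(\cA,\cK),
\end{equation}
which is restriction to the diagonal.

\begin{lemma}\label{l:weakT}
Sending $\sigma_s$ to $C_s$ and $\tau_s$ to the functor $T\mapsto T_s$ defines a
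homomorphism $\SA\to\pi_0F(\cK_1)$.
\end{lemma}

\begin{proof}
For a stable target, restriction is an equivalence from exact functors on $\cK_1$
to additive functors on $\cS_1$ (\cite[Corollary~7.4.12]{BCKW}; see also
\cite{LMRSW}). We apply this in each variable. It is then enough to check the
relations \eqref{e:SA} naturally in objects of $\cS_1$.

If $m_{st}=2$, then $M_sN_t$ and $N_tM_s$ are both naturally isomorphic to
$\Sym(V^{\{s,t\}})\otimes M\otimes N$. Now suppose that
$\omega\tau_s=\tau_{s'}\omega$, which includes the case $\omega=\sigma_s$.
By Lemma~\ref{l:weak}, the functors $M\mapsto C_\omega M_sC_\omega^{-1}$ and
$M\mapsto M_{s'}$ take values in $\cS_{\{\tau_{s'}\}}$. By
Proposition~\ref{p:rigid} we may compare them after applying $H$. Both then become
$\Sym(V^{s'})\otimes M$. In the first case $\bar\omega(\alpha_s)$ acts as $a$, and in
the second case $\alpha_{s'}$ does. We have $\bar\omega(\alpha_s)=c\,\alpha_{s'}$
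with $c\in\mC^\times$, and multiplication by $c^d$ on the degree $d$ part of $M$ is
the required natural isomorphism.
\end{proof}

Let $F^\circ(\cK_1)\subset F(\cK_1)$ be the union of the components selected by
Lemma~\ref{l:weakT}, one over each $x$. Define $F^\circ(\cS_1)$ using their
restrictions to $\cS_1$. Restriction and evaluation at $(B,\dots,B)$ give maps of
$E_1$-monoids over $\SA$
\[
F^\circ(\cK_1)\longrightarrow F^\circ(\cS_1)\longrightarrow E,
\]
where $E$ is as in Section~\ref{s4}. The first map is an equivalence, by the
universal property of $\cK_1$ used above.

We claim that the second map is an equivalence over each level element $x$. After
multiplying by an invertible complex, we may assume that $x$ is the product of a
clique $D$. The selected functor $(\cS_1)^D\to\cK$ then takes values in $\cS_D$.
By Proposition~\ref{p:rigid}, its space of automorphisms is the discrete group of
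natural automorphisms of the functor
\[
(M_\gamma)_{\gamma\in D}\longmapsto
\Sym(V^D)\otimes_{\mC}\bigotimes_{\gamma\in D}M_\gamma
\]
with values in graded bimodules.

The indecomposable objects of $\cS_1$ are the shifts of $\mC[a]$ and of $B$.
On a tuple of indecomposables the value of our functor is generated by one
homogeneous element, so an automorphism acts on it by a scalar. The maps
\[
\mC[a]\langle d-1\rangle\xrightarrow{\ \eta\ }B\langle d\rangle
\xrightarrow{\ \mu\ }\mC[a]\langle d\rangle
\]
connect all indecomposables, and they remain non-zero after tensoring over $\mC$.
By naturality all these scalars are equal. Naturality with respect to inclusions of
summands then shows that the automorphism is this scalar on every tuple. So the
automorphism group is $\mC^\times$, and it maps isomorphically to that of
$\Theta_D$. This proves the claim.

By Corollary~\ref{c:sect}, the section $\Phi$ of $E$ lifts to a monoidal section of
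$F^\circ(\cK_1)$, uniquely up to a contractible space of choices. Its composition
with \eqref{e:diag} is the functor required in Theorem~\ref{t4}.\qed

\begin{thebibliography}{JMPSSZ}
\bibitem[Ar]{Ar} V.~I.~Arnold, \emph{On some topological invariants of algebraic
functions.} Trans. Moscow Math. Soc. 21 (1970), 30--52.
\bibitem[Ba]{Ba} J.~Baez, \emph{Link invariants of finite type and perturbation
theory.} Lett. Math. Phys. 26 (1992), 43--51.
\bibitem[Bi]{Bi} J.~Birman, \emph{New points of view in knot theory.}
Bull. Amer. Math. Soc. 28 (1993), 253--287.
\bibitem[Br]{Br} K.~Brown, \emph{The geometry of rewriting systems: a proof of the
Anick--Groves--Squier theorem.} In: Algorithms and classification in combinatorial
group theory, MSRI Publ. 23, Springer, 1992.
\bibitem[BCKW]{BCKW} U.~Bunke, D.-C.~Cisinski, D.~Kasprowski, C.~Winges,
\emph{Controlled objects in left-exact $\infty$-categories and the Novikov
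conjecture.} arXiv:1911.02338.
\bibitem[Co]{Co} R.~Corran, \emph{A normal form for a class of monoids including
the singular braid monoids.} J. Algebra 223 (2000), 256--282.
\bibitem[CM]{CM} K.~Coulembier, V.~Mazorchuk, \emph{Dualities and derived
equivalences for category $\cO$.} Israel J. Math. 219 (2017), 661--706.
\bibitem[De]{De} P.~Deligne, \emph{Action du groupe des tresses sur une
cat\'egorie.} Invent. Math. 128 (1997), 159--175.
\bibitem[EH]{EH} B.~Elias, M.~Hogancamp, \emph{Drinfeld centralizers and Rouquier
complexes.} arXiv:2412.20633.
\bibitem[EMTW]{EMTW} B.~Elias, S.~Makisumi, U.~Thiel, G.~Williamson,
\emph{Introduction to Soergel bimodules.} Springer, 2020.
\bibitem[FRZ]{FRZ} R.~Fenn, D.~Rolfsen, J.~Zhu, \emph{Centralisers in the braid
group and singular braid monoid.} Enseign. Math. 42 (1996), 75--96.
\bibitem[GGM]{GGM} S.~Gaussent, Y.~Guiraud, P.~Malbos, \emph{Coherent
presentations of Artin monoids.} Compos. Math. 151 (2015), 957--998.
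\bibitem[GP]{GP} E.~Godelle, L.~Paris, \emph{On singular Artin monoids.}
Contemp. Math. 372 (2005), 43--57.
\bibitem[JMPSSZ]{JMPSSZ} H.~Jonsson, V.~Mazorchuk, E.~Persson Westin,
S.~Srivastava, M.~Stroi\'nski, X.~Zhu, \emph{Finite quotients of singular Artin
monoids and categorification of the desingularization map.} arXiv:2205.12039.
\bibitem[JT]{JT} A.~Joyal, M.~Tierney, \emph{Quasi-categories vs Segal spaces.}
Contemp. Math. 431 (2007), 277--326.
\bibitem[LMRSW]{LMRSW} Y.~L.~Liu, A.~Mazel-Gee, D.~Reutter, C.~Stroppel,
P.~Wedrich, \emph{A braided monoidal $(\infty,2)$-category of Soergel bimodules.}
arXiv:2401.02956.
\bibitem[Lu1]{Lu1} J.~Lurie, \emph{Higher topos theory.} Ann. of Math. Stud. 170,
Princeton University Press, 2009.
\bibitem[Lu2]{Lu2} J.~Lurie, \emph{Higher algebra.} Version of September 2017.
\bibitem[MS]{MS} V.~Mazorchuk, C.~Stroppel, \emph{On functors associated to a
simple root.} J. Algebra 314 (2007), 97--128; arXiv:math/0410339.
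\bibitem[Ro]{Ro} R.~Rouquier, \emph{Categorification of the braid groups.}
arXiv:math/0409593; see also Contemp. Math. 406 (2006), 137--167.
\bibitem[So1]{So1} W.~Soergel, \emph{Kategorie $\cO$, perverse Garben und Moduln
\"uber den Koinvarianten zur Weylgruppe.} J. Amer. Math. Soc. 3 (1990), 421--445.
\bibitem[So2]{So2} W.~Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare
Bimoduln \"uber Polynomringen.} J. Inst. Math. Jussieu 6 (2007), 501--525.
\bibitem[SW]{SW} C.~Stroppel, P.~Wedrich, \emph{Braiding on type A Soergel
bimodules: semistrictness and naturality.} arXiv:2412.20587.
\bibitem[Vi]{Vi} G.~X.~Viennot, \emph{Heaps of pieces, I: basic definitions and
combinatorial lemmas.} Lecture Notes in Math. 1234, Springer, 1986, 321--350.
\end{thebibliography}
\end{document}
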